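\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{{\vert{#1}\rangle}}
\newcommand{\bra}[1]{{\langle{#1}\vert}}
\newcommand{\calh}{{\cal H}}
\newcommand{\calr}{{\cal R}}
\newcommand{\calg}{{\cal G}}
\newcommand{\calx}{{\cal X}}
\newcommand{\calv}{{\cal V}}
\newcommand{\integer}{{\mathbf Z}}
\newcommand{\real}{{\mathbf R}}
\newcommand{\futon}{{\mathbf N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\sl Exchange Gate and Exact Universality\\ on the Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exchange gate on two qudits is a product of three controlled shift gates and
some one--qudit gates, while a general gate needs at least $(d^2-1)/2$ controlled
shifts. We show that on the Fock space a bounded number suffices for every
two--mode gate. More generally, every unitary operator on $n$ modes is exactly a
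product of at most $32(n-1)$ controlled shift gates and one--mode unitaries.

We also determine which gates can replace the controlled shift. The gate
$\sum_a\ket{a}\bra{a}\otimes U^a$ produces the exchange operator if and only if
$U$ is not diagonalizable, and then it produces every unitary with linear size.
Every entangling Gaussian gate does so as well, whereas cross--Kerr gates cannot
even approximate the exchange operator in norm.
\end{abstract}

\section{Introduction}

Our aim is to extend the construction of the exchange gate by controlled shift
gates to all unitary operators on the Fock space, and to find out which
elementary gates allow such a construction.

Fujii \cite{Fu} wrote the exchange gate on two qudits with three controlled
shift gates and three reverse gates. He asked whether controlled shifts and
arbitrary one--qudit gates give all controlled unitary gates, and indeed all
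two--qudit gates. On the Fock space he obtained the exchange operator from a beam
splitter and phase operators, and asked what should take the place of the
controlled shift there.

The finite--dimensional side is well understood. The reverse gates can be
absorbed into the controlled gates \cite{GC}. Every entangling gate is exactly
universal together with the one--qudit gates \cite{BB}, \cite{Ha}, which answers
the first two questions for finite $d$. The proofs use finite dimension, and the
number of gates required grows without bound as $d\to\infty$.

In infinite dimension, exact formulas are known for special operators, such as
the exchange operator \cite{Wa} and the gates treated in \cite{KA}. The
universality theorems, from Lloyd and Braunstein \cite{LB} to the recent works
\cite{ABC} and \cite{Ru}, concern approximation. The rigorous versions hold on
states of bounded energy or photon number, with costs depending on the cutoff and
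the precision. We know of no exact universality theorem on the whole Fock space.

We prove such a theorem under the assumption of \cite{Fu} that all one--mode
unitaries are available. The results are the following.
\begin{itemize}
\item[(1)] Every unitary on $n$ modes has an exact circuit with at most $32(n-1)$
controlled shift gates and no ancilla. Linear size and depth $O(\log n)$ can be
reached together, and both orders are optimal (Theorems \ref{th:main} and
\ref{th:controlled}).
\item[(2)] If $U$ is not diagonalizable, then $48(n-1)$ gates
$C_U=\sum_a\ket{a}\bra{a}\otimes U^a$ and their inverses suffice. If $U$ is
diagonalizable, every circuit is at distance at least $\sqrt2$ from the exchange
operator (Theorem \ref{th:controlled}).
\item[(3)] For every entangling two--mode Gaussian gate, $128(n-1)$ uses of the
gate and its inverse suffice (Theorem \ref{th:gauss}).
\item[(4)] For any set of two--mode gates, approximate universality in operator
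norm implies exact universality with linear size (Theorem \ref{th:approx}).
\end{itemize}
Thus the Fock space differs from the qudit space in two ways. An entangling gate
need not be universal, but a universal gate is universal with a linear number of
uses.

The closest precedents that we know are classical. Every permutation of the plane
is a product of a bounded number of shears \cite{AK}; see also \cite{Ko} and
\cite{Sa}. Those arguments move points, and do not apply to a unitary that
spreads each basis vector over infinitely many others. We also borrow ideas from
the theory of large groups: factorization into operators supported on
overlapping blocks, as in \cite{RR}, and the infinite repetition trick of
Eilenberg and Anderson \cite{An}.

Our statements are about which operators are reachable and with how many
two--mode gates. The one--mode unitaries carry all the parameters of the target
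and are subject to no energy bound, so we do not claim a practical compiling
method.

\section{Exchange Gate and Absorbing Gate}

We first recall the qudit formula and then reduce universality on the Fock space
to the construction of a single gate.

\subsection{Qudit Case $\cdots$ Review}

For $a,b\in\integer_d$ put $\Sigma\ket{a}=\ket{a+1}$, $K\ket{a}=\ket{-a}$ and
\[
C_\Sigma(\ket{a}\otimes\ket{b})=\ket{a}\otimes\ket{a+b},\qquad
\widetilde C_\Sigma(\ket{a}\otimes\ket{b})=\ket{a+b}\otimes\ket{b}.
\]
The formula of \cite{Fu} for the exchange gate $S$ is
\begin{equation}\label{eq:fujii}
S=C_\Sigma\,(K\otimes1)\,\widetilde C_\Sigma\,(K\otimes1)\,C_\Sigma\,(1\otimes K).
\end{equation}
Its length does not depend on $d$, which is exceptional. A two--qudit circuit
with $s$ controlled shifts has $s+1$ layers of one--qudit gates, and so at most
$2(s+1)(d^2-1)$ real parameters apart from a phase. As in \cite{SMB}, comparison
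with $\dim SU(d^2)=d^4-1$ shows that almost every gate needs $s\ge(d^2-1)/2$. For
$n$ qudits the same count is exponential in $n$.

\subsection{Fock Case}

Let $\calh$ be the Fock space of one mode. If we relabel its number basis by
$\integer$, then $\Sigma$, $K$, $C_\Sigma$ and $\widetilde C_\Sigma$ are unitary
and (\ref{eq:fujii}) remains true. For real labels this is in \cite{Wa}.

\medskip\noindent
{\bf Problem}\quad Which other operators have a formula like (\ref{eq:fujii}) ?

\medskip
Let $\calg$ be a set of unitaries on $\calh\otimes\calh$. A {\it circuit} on
$\calh^{\otimes n}$ is a finite product of one--mode unitaries and of gates
$G^{\pm1}$ with $G\in\calg$, each acting on an ordered pair of modes. Its
{\it size} is the number of two--mode gates, and its {\it depth} is the number of
layers of disjoint two--mode gates. Throughout, subspaces and spans are closed
and $n\ge2$.

Call a subspace $X\subset\calh$ a {\it half} if both $X$ and $X^\perp$ are
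infinite--dimensional. A one--mode unitary carries any half onto any other. Call
a two--mode unitary $A$ an {\it absorbing gate} if
\begin{equation}\label{eq:absorb}
A(X\otimes\calh)\subset Y\otimes\zeta
\end{equation}
for some halves $X,Y$ and some unit vector $\zeta$. So $A$ empties the second
mode whenever the first lies in $X$. Such gates exist because $X\otimes\calh$ and
$Y\otimes\zeta$ both have infinite dimension and infinite codimension.

In this subsection we suppose that some absorbing gate is a circuit of size $m$.
Write $\calh^{\otimes n}=\calh\otimes\calr$ with $\calr=\calh^{\otimes(n-1)}$,
and let $\Omega\in\calr$ be the vacuum. A {\it collector} is a circuit $W$ such
that
\[
W(X\otimes\calr)=Y\otimes\Omega
\]
for some halves $X$ and $Y$.

\begin{lemma}\label{lem:collector}
For any halves $X,Y$ there is such a collector of size at most $m(n-1)$. There is
also one of size at most $2m(n-1)$ and depth at most $2m\lceil\log_2n\rceil$.
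\end{lemma}

\begin{proof}
Fix a half $X_*$ containing $\ket{0}$. Attaching one--mode gates to $A$, we may
assume $A(X_*\otimes\calh)\subset X_*\otimes\ket{0}$. Applying $A$ to the pairs
$(1,2),(1,3),\dots,(1,n)$ sends $X_*\otimes\calr$ onto $X'\otimes\Omega$, where
$X'$ is an infinite--dimensional subspace of $X_*$. Hence $X'$ is a half. Gates
on mode 1 at the beginning and at the end replace $X_*,X'$ by $X,Y$.

For small depth, start again from $X_*\otimes\calr$. Call a mode ready if it is
known to lie in $X_*$. At first mode 1 is ready. Applying $A$ to a ready mode and
another mode makes both ready, so all modes are ready after $n-1$ uses of $A$ in
$\lceil\log_2n\rceil$ rounds. Now group the modes in pairs and apply $A$ to each
pair, with mode 1 always first in its pair. Set aside the second members, which
are in $\ket{0}$, and repeat with the remaining modes. This takes $n-1$ further
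uses in $\lceil\log_2n\rceil$ rounds, and we finish as before.
\end{proof}

When we count collectors below, we include their inverses.

\begin{lemma}\label{lem:half}
Let $X$ be a half and $u$ a unitary on $X\otimes\calr$.
\begin{itemize}
\item[(i)] Two collectors and one--mode gates give a circuit $\rho(u)$ that
agrees with $u$ on $X\otimes\calr$.
\item[(ii)] Four collectors and one--mode gates give $u\oplus1$, the extension of
$u$ by the identity on $X^\perp\otimes\calr$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $W(X\otimes\calr)=Y\otimes\Omega$. On $Y\otimes\Omega$ the operator
$WuW^{-1}$ acts as a unitary $u_0$ of $Y$. Extend $u_0$ to $\calh$ by the
identity and put $\rho(u)=W^{-1}(u_0\otimes1)W$.

(ii) Decompose $\calh=X_\infty\oplus\bigoplus_{j\in\integer}X_j$ into
infinite--dimensional subspaces with $X_0=X$. Then $Z=\bigoplus_{j\in\integer}X_j$
is a half. Let $v$ be a gate on mode 1 that maps each $X_j$ onto $X_{j+1}$ and is
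the identity on $X_\infty$. Define a unitary $w$ on $Z\otimes\calr$ by
\[
w=v^juv^{-j}\ \mbox{ on }X_j\otimes\calr\ \ (j\ge0),\qquad
w=1\ \mbox{ on }X_j\otimes\calr\ \ (j<0).
\]
The operator $vwv^{-1}$ agrees with $w$ on every $X_j\otimes\calr$ with $j\ne0$,
and is the identity for $j=0$. Let $\rho(w)$ be given by (i) for the half $Z$. We
claim that
\begin{equation}\label{eq:comm}
\rho(w)\,v\,\rho(w)^{-1}\,v^{-1}=u\oplus1 .
\end{equation}
On $Z\otimes\calr$ the left side is $w(vwv^{-1})^{-1}$, so the claim holds there.
The complement $X_\infty\otimes\calr$ is invariant under $\rho(w)$, and $v=1$ on
it, so the left side is the identity there.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{th:main}
Suppose that some absorbing gate is a circuit of size $m$. Then every unitary $T$
on $\calh^{\otimes n}$ is equal to a circuit of size at most $8m(n-1)$. It is also
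equal to a circuit of size at most $16m(n-1)$ and depth at most
$16m\lceil\log_2n\rceil$.
\end{theorem}

\begin{proof}
Choose orthonormal sequences $(e_k)$ and $(f_k)$ in $\calh$ with
\[
\bra{e_k\otimes\Omega}\,T\,\ket{f_l\otimes\Omega}=0\qquad\mbox{for all }k,l .
\]
This is possible in the order $e_0,f_0,e_1,f_1,\dots$, since each new vector has
to be orthogonal to only finitely many given vectors. The spaces
\[
E={\rm span}\{e_{2k}\},\qquad E'={\rm span}\{e_{2k+1}\},\qquad
F={\rm span}\{f_{2k}\}
\]
are halves. Write $\calh=X_1\oplus X_2\oplus X_3$ with three halves and put
$\calx_i=X_i\otimes\calr$. Take collectors with $W_1\calx_1=E\otimes\Omega$ and
$W_3\calx_3=F\otimes\Omega$, and set $T'=W_1^{-1}TW_3$.

The space $T'\calx_3$ is orthogonal to $\calx_1$, so it lies in
$\calx_2\oplus\calx_3$. It is also orthogonal to $W_1^{-1}(E'\otimes\Omega)$,
which is an infinite--dimensional subspace of $\calx_2\oplus\calx_3$. Thus both
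$\calx_3$ and $T'\calx_3$ have infinite codimension in $\calx_2\oplus\calx_3$, and
the restriction of $T'$ to $\calx_3$ extends to a unitary $u$ of
$\calx_2\oplus\calx_3$.

Take $\rho(u)$ from Lemma \ref{lem:half}(i) for the half $X_2\oplus X_3$. Then
$\rho(u)^{-1}T'$ is the identity on $\calx_3$. Hence it equals $u'\oplus1$ for a
unitary $u'$ of $\calx_1\oplus\calx_2$, and
\begin{equation}\label{eq:main}
T=W_1\ \rho(u)\ (u'\oplus1)\ W_3^{-1}.
\end{equation}
By Lemma \ref{lem:half} the right side uses $1+2+4+1=8$ collectors. Lemma
\ref{lem:collector} gives the bounds.
\end{proof}

Both orders of growth are optimal, whatever $\calg$ is. Let $T$ be the reflection
that changes the sign of the $n$--mode vacuum, and let
$o=\ket{0}\bra{1}+\ket{1}\bra{0}$. Then
\[
T(o\otimes1)T^{-1}=o\otimes(1-2\ket{\Omega}\bra{\Omega})
\]
acts nontrivially on all $n$ modes. A two--mode gate adds at most one mode to the
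support of an operator, and a layer at most doubles the support. So $T$ needs
size at least $n-1$ and depth at least $\log_2n$.

\subsection{Approximate Universality}

It is enough to construct gates approximately, provided that the error is
measured in operator norm.

\begin{theorem}\label{th:approx}
For any set $\calg$ of two--mode unitaries the following are equivalent.
\begin{itemize}
\item[(a)] Some absorbing gate is a circuit.
\item[(b)] There is a constant $c$ such that, for all $n$, every unitary on
$\calh^{\otimes n}$ is a circuit of size at most $c(n-1)$.
\item[(c)] Every two--mode unitary is a norm limit of two--mode circuits.
\end{itemize}
Moreover, the gates $G$ for which $\calg=\{G\}$ has these properties form a set
that is open in norm.
\end{theorem}

\begin{proof}
Theorem \ref{th:main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is
clear. For the rest, let ${\cal S}(\cdot)$ denote the real Banach space of bounded
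self--adjoint operators. We first find unitaries $g_1,\dots,g_6$ on
$\calh\otimes\calh$ for which
\begin{equation}\label{eq:linear}
L:{\cal S}(\calh)^6\longrightarrow{\cal S}(\calh\otimes\calh),\qquad
L(x_1,\dots,x_6)=\sum_{i=1}^6g_i(x_i\otimes1)g_i^{-1}
\end{equation}
is onto.

Split $\calh\otimes\calh$ into three infinite--dimensional blocks. Every
self--adjoint operator is a sum of three, each supported on a sum $Q$ of two
blocks. Fix such a $Q$ and identify $Q^\perp$ with $Q\oplus Q\oplus\cdots$. For
$x\in{\cal S}(Q)$ we have
\[
x\oplus0=(x\oplus x\oplus x\oplus\cdots)-(0\oplus x\oplus x\oplus\cdots).
\]
The first term is $x\otimes1$ on $Q\otimes\ell^2$. If the first copy of $Q$ is
identified with $Q\otimes\ell^2$, the second term is $(0\oplus x)\otimes1$ on
$(Q\oplus Q)\otimes\ell^2$. The spaces $Q$, $Q\oplus Q$ and $\ell^2$ are all
isomorphic to $\calh$, and none of these identifications depends on $x$. So each
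of the three spaces $Q$ supplies two unitaries $g_i$, and $L$ is onto.

Surjective operators between Banach spaces form an open set. Hence there is
$\epsilon>0$ such that the map $L'$, defined as in (\ref{eq:linear}) with
unitaries $g_i'$, is onto whenever $\|g_i'-g_i\|<\epsilon$ for all $i$. Suppose
that such $g_i'$ are circuits, as is possible under (c). Then
\[
\Phi(x_1,\dots,x_6)=\prod_{j=1}^6 g_j'\,(e^{ix_j}\otimes1)\,g_j'^{-1}
\]
is a circuit. The map $-i\log\Phi$ is $C^1$ near $0$, with derivative $L'$ at
$0$. By Graves' theorem \cite{Gr}, a $C^1$ map of Banach spaces with surjective
derivative at a point covers a neighbourhood of the image of that point. So all
unitaries near $1$ are circuits. Since every unitary has the form
$e^{ih}=(e^{ih/k})^k$ with $h$ bounded and self--adjoint, every two--mode unitary
is a circuit. This gives (a).

Finally, if $\{G\}$ satisfies (b), write $g_1,\dots,g_6$ as circuits in $G$.
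Replacing $G$ by a sufficiently close unitary $G'$ changes each of them by less
than $\epsilon$, and the preceding paragraph applies to $\{G'\}$.
\end{proof}

\section{Controlled Unitary Gates on the Fock Space}

Let $I=\futon_0=\{0,1,2,\dots\}$ or $I=\integer$, and label the number basis by
$I$. For a unitary $U$ on $\calh$, the controlled unitary gate of \cite{Fu} is
\begin{equation}\label{eq:CU}
C_U=\sum_{a\in I}\ket{a}\bra{a}\otimes U^a .
\end{equation}
In this section $\calg=\{C_U\}$. Either mode of a pair may be the control, as in
(\ref{eq:fujii}). We call $U$ {\it diagonalizable} if $\calh$ has an orthonormal
basis of eigenvectors of $U$.

\medskip\noindent
{\bf Problem}\quad For which $U$ can $C_U$ serve as the controlled shift gate ?

\medskip
We need two preliminaries. The first is an easy case of the problem of writing a
sequence as a difference of two bijections, studied by Hall \cite{Hall} and Fuchs
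\cite{Fuchs}.

\begin{lemma}\label{lem:bij}
Let $J$ be countably infinite and let $f:J\to\integer$ be unbounded above and
below. Then $f=\sigma-\tau$ for two bijections $\sigma,\tau:J\to I$.
\end{lemma}

\begin{proof}
Suppose that $\sigma,\tau$ are defined and injective on a finite subset of $J$,
with $\sigma-\tau=f$ there. We can extend them in three ways.
\begin{itemize}
\item To include a new $j$ in the domain, take $\tau(j)$ so large that $\tau(j)$
and $\sigma(j)=\tau(j)+f(j)$ are unused elements of $I$.
\item To include a new value $v$ in the range of $\sigma$, choose a new $j$ with
$f(j)$ so negative that $v-f(j)$ is an unused element of $I$. Put $\sigma(j)=v$
and $\tau(j)=v-f(j)$.
\item To include a new value in the range of $\tau$, do the same with $f(j)$
large and positive.
\end{itemize}
Taking these steps in turn exhausts $J$ and both copies of $I$.
\end{proof}

Let $(\varphi_j)_{j\in J}$ be any orthonormal basis of $\calh$ and let $f$ be as
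in the lemma. With the one--mode unitaries $L_\sigma\varphi_j=\ket{\sigma(j)}$ and
$L_\tau\varphi_j=\ket{\tau(j)}$ we obtain
\begin{equation}\label{eq:power}
\sum_j\ket{\varphi_j}\bra{\varphi_j}\otimes U^{f(j)}
=(L_\sigma^{-1}\otimes1)\,C_U\,(L_\sigma L_\tau^{-1}\otimes1)\,C_U^{-1}\,
(L_\tau\otimes1).
\end{equation}
We call this a {\it controlled power}. It has size $2$. If the exponents are
prescribed only on a basis of a half, they may be arbitrary integers, because we
can complete the basis and make $f$ unbounded in both directions on the new
vectors.

The second preliminary produces exactly orthogonal vectors from any continuous
spectrum, singular or not.

\begin{lemma}\label{lem:wander}
If $U$ is not diagonalizable, there are a unit vector $\eta$ and positive
integers $c_0,c_1,\dots$ with $c_t>2(c_0+\dots+c_{t-1})$ such that
$\bra{\eta}U^k\ket{\eta}=0$ for every finite sum $k=\sum_t\epsilon_tc_t$ with
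$\epsilon_t\in\{-1,0,1\}$ not all zero.
\end{lemma}

\begin{proof}
Take a unit vector $\eta_0$ orthogonal to all eigenvectors of $U$. Its spectral
measure $\nu_0$ on the unit circle has no atoms. Write
$\hat\nu(k)=\int z^k\,d\nu$ and
\[
\Delta_0=\{0\},\qquad
\Delta_{t+1}=\Delta_t\cup(\Delta_t+c_t)\cup(\Delta_t-c_t).
\]
We construct the $c_t$ together with real trigonometric polynomials $p_t$, with
$\sup|p_t|\le2^{-t-1}$, such that the measures $\nu_{t+1}=(1+p_t)\nu_t$ satisfy
\begin{equation}\label{eq:moments}
\hat\nu_t(k)=\delta_{k0}\qquad\mbox{for }k\in\Delta_t .
\end{equation}
This holds for $t=0$. Assume it for $\nu=\nu_t$ and $\Delta=\Delta_t$. Then $\nu$
is a probability measure without atoms, so Wiener's theorem \cite{Ka} gives
$N^{-1}\sum_{|k|\le N}|\hat\nu(k)|^2\to0$. Consequently the average of
\[
\sum_{k\in\Delta+\Delta}\bigl(|\hat\nu(c+k)|^2+|\hat\nu(2c+k)|^2\bigr)
\]
over $1\le c\le N$ tends to $0$. We let $c\to\infty$ along a sequence on which
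this sum tends to $0$.

For large $c$ the union $\Delta'=\Delta\cup(\Delta+c)\cup(\Delta-c)$ is disjoint.
For a polynomial $p=\sum_{l\in\Delta'}\lambda_lz^{-l}$, the conditions
$\int z^k(1+p)\,d\nu=\delta_{k0}$ for $k\in\Delta'$ read
\begin{equation}\label{eq:system}
\sum_{l\in\Delta'}\hat\nu(k-l)\,\lambda_l=\delta_{k0}-\hat\nu(k)
\qquad(k\in\Delta').
\end{equation}
Recall that $\Delta=-\Delta$ and $\hat\nu(-k)=\overline{\hat\nu(k)}$. The right
side of (\ref{eq:system}) therefore vanishes on $\Delta$ and tends to $0$ on
$\Delta\pm c$. The matrix on the left tends to $\Gamma\oplus\Gamma\oplus\Gamma$,
where $\Gamma=(\hat\nu(k-l))_{k,l\in\Delta}$. This Gram matrix is positive
definite, since a nonzero trigonometric polynomial has only finitely many zeros
and $\nu$ has no atoms.

Hence for large $c$ the system has a unique solution, and
$\sum_l|\lambda_l|\to0$. Since $\Delta'=-\Delta'$, the conjugate $\bar p$
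satisfies the same conditions, so $p$ is real by uniqueness. Taking $c_t=c$ large
enough and $p_t=p$ completes the induction.

The product $h=\prod_t(1+p_t)$ converges uniformly to a nonnegative function.
Passing to the limit in (\ref{eq:moments}) gives $\int z^kh\,d\nu_0=\delta_{k0}$
for $k\in\bigcup_t\Delta_t$. So $\eta=\sqrt h(U)\eta_0$ is a unit vector. The
growth of the $c_t$ ensures that the sums in the statement are nonzero, and the
lemma follows.
\end{proof}

Our answer to the problem is the following alternative.

\begin{theorem}\label{th:controlled}
\begin{itemize}
\item[]
\item[(i)] If $U$ is not diagonalizable, every unitary on $\calh^{\otimes n}$ is
a circuit of size at most $48(n-1)$. For the shift $U=\Sigma$, size $32(n-1)$
suffices.
\item[(ii)] If $U$ is diagonalizable, every circuit $T$ on $\calh^{\otimes n}$
satisfies $\|T-S\|\ge\sqrt2$, where $S$ exchanges modes $1$ and $2$.
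\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
By Theorem \ref{th:main} we only need an absorbing gate of size $6$, and one of
size $4$ for $\Sigma$. Take $\eta$ and $c_t$ from Lemma \ref{lem:wander}. For
$j,b\in\futon_0$ put
\[
\alpha_j=c_{2j},\qquad\beta_b=(-1)^bc_{2b+1},\qquad
\xi_j=U^{\alpha_j}\eta,\qquad\eta_{jb}=U^{\alpha_j+\beta_b}\eta .
\]
By the lemma, $\eta$, the $\xi_j$ and the $\eta_{jb}$ together form an
orthonormal family. In particular $X={\rm span}\{\xi_j\}$ and
$Y={\rm span}\{\eta_{jb}\}$ are halves. Choose an orthonormal basis
$(\varphi_b)_{b\in\futon_0}$ of $\calh$ with $\varphi_{2k}=\xi_k$ and
$\varphi_1=\eta$, and set $\kappa(2k)=0$, $\kappa(2k+1)=k$. We apply four
operations.
\begin{itemize}
\item[(1)] A controlled power with mode 2 as control and exponent $\beta_b$ on
$\varphi_b$. The sequence $\beta_b$ is unbounded above and below.
\item[(2)] A controlled power with mode 1 as control. Its exponent on $\eta_{jb}$
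is $-\alpha_k$ if $b=2k$, and $0$ if $b$ is odd.
\item[(3)] The unitary on mode 2 that interchanges $\varphi_{2k}$ and
$\varphi_{2k+1}$ for every $k$.
\item[(4)] A controlled power with mode 1 as control and exponent
$-\alpha_{\kappa(b)}$ on $\eta_{jb}$.
\end{itemize}
Their effect is
\[
\xi_j\otimes\varphi_b\longrightarrow\eta_{jb}\otimes\varphi_b
\longrightarrow\eta_{jb}\otimes\varphi_{2\kappa(b)+1}
\longrightarrow\eta_{jb}\otimes\xi_{\kappa(b)}
\longrightarrow\eta_{jb}\otimes\eta .
\]
So $X\otimes\calh$ is sent onto $Y\otimes\eta$, and the size is $6$.

For $U=\Sigma$ we can take $\eta=\ket{0}$ and $c_t=3^t$. This time use the basis
$\varphi_b=\Sigma^{\gamma(b)}\eta$, where $\gamma:\futon_0\to\integer$ is a
bijection. After (1), a single controlled power with exponent $-\gamma(b)$ on
$\eta_{jb}$ gives $\eta_{jb}\otimes\eta$. The size is $4$.
\end{proof}

\begin{proof}[Proof of (ii)]
Below, $P,P',P''$ denote projections of finite rank on mode 2, extended by the
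identity on the other modes. Call a unitary $T$ {\it tight} if for every $P$ and
$\epsilon>0$ there is $P'$ with $\|(1-P')TP\|<\epsilon$. Products of tight
unitaries are tight, because
\[
\|(1-P'')T_2T_1P\|\le\|(1-P'')T_2P'\|+\|(1-P')T_1P\| .
\]
A gate that does not touch mode 2 is tight, with $P'=P$. A one--mode gate $L$ on
mode 2 is tight, with $P'=LPL^{-1}$.

Now let $G=C_U^{\pm1}$ act on a pair containing mode 2. Let $P_N$ project mode 2
onto the first $N$ vectors of the control basis if it is the control, and of an
eigenbasis of $U$ if it is the target. Then $G$ commutes with $P_N$, so
$\|(1-P_N)GP\|=\|(1-P_N)P\|\to0$. Hence every circuit $T$ is tight.

Take $P=\ket{0}\bra{0}$ and $\psi_a=\ket{a}\otimes\ket{0}\otimes\chi$, where
$\chi$ is any unit vector of the remaining modes. Then $P\psi_a=\psi_a$, while
$S\psi_a$ has $\ket{a}$ in mode 2. Given $\epsilon$, choose $P'$ as above. We
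obtain
\[
|\langle S\psi_a|T\psi_a\rangle|\le\|P'\ket{a}\|+\epsilon .
\]
Since $P'$ has finite rank, $\|P'\ket{a}\|\to0$ as $a\to\infty$. Thus
$\langle S\psi_a|T\psi_a\rangle\to0$ and $\|T\psi_a-S\psi_a\|\to\sqrt2$.
\end{proof}

For $U=\Sigma$ no inverse gate has to be assumed, since
$C_\Sigma^{-1}=(K\otimes1)C_\Sigma(K\otimes1)$. So $32$ controlled shift gates
give every two--mode unitary, and in particular every controlled unitary gate.
This answers Problems (A) and (B) of \cite{Fu} in the case $d=\infty$.

Let us apply the theorem to the one--mode operators used in \cite{Fu}. We take
$I=\futon_0$, so that the control is the photon number. With the annihilation
operator $a$ and $N=a^\dagger a$, these operators are
\[
D(z)=e^{za^\dagger-\bar za},\qquad
S(w)=e^{(w(a^\dagger)^2-\bar wa^2)/2},\qquad V(\theta)=e^{i\theta N}.
\]
For $z,w\ne0$ the first two are unitarily equivalent to a translation and a
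dilation of $L^2(\real)$, which have no eigenvectors. Therefore the controlled
displacement
\[
C_{D(z)}=\exp\bigl(N\otimes(za^\dagger-\bar za)\bigr)
\]
and the controlled squeezing $C_{S(w)}$ are exactly universal, however small $z$
and $w$ are. The first is a natural controlled shift that needs no relabelling of
the number states.

On the other hand, $C_{V(\theta)}=e^{i\theta N\otimes N}$ is the cross--Kerr gate
and falls under (ii). The proof of (ii) allows ancillary modes and a different
diagonalizable $U$ in each gate. So no finite network of cross--Kerr gates and
one--mode unitaries exchanges two modes. This obstruction concerns all inputs at
once, and does not exclude approximation on states of bounded energy.

\section{Gaussian Gates on the Fock Space}

The exchange operator of \cite{Fu} was made from the generalized coherent
operator, or beam splitter,
\[
U_J(t)=\exp\bigl(t\,a_1^\dagger a_2-\bar t\,a_2^\dagger a_1\bigr)
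\]
at $|t|=\pi/2$. We now examine the other angles, and all other Gaussian gates.

\subsection{Gaussian Case}

Identify $\calh$ with $L^2(\real)$, and let $\calv_i$ be the real span of the
quadratures $q_i,p_i$ of mode $i$, where $[q_i,p_i]=\sqrt{-1}$. A two--mode
unitary is {\it Gaussian} if, up to displacements, it acts by conjugation on
$\calv_1\oplus\calv_2$ as a symplectic map. It is {\it entangling} if it is
neither of the form $L_1\otimes L_2$ nor of the form $(L_1\otimes L_2)S$. Gates of
these two forms preserve product vectors, so they cannot be universal.

\begin{theorem}\label{th:gauss}
Let $G$ be an entangling Gaussian gate and $\calg=\{G\}$. Then every unitary on
$\calh^{\otimes n}$ is a circuit of size at most $128(n-1)$.
\end{theorem}

\begin{proof}
We construct an absorbing gate of size $16$. Displacements are one--mode gates,
so we may assume that $G$ acts linearly on $\calv_1\oplus\calv_2$.

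Suppose that $G\calv_1G^{-1}=\calv_1$. Then the symplectic complement $\calv_2$ is
preserved too, so $G$ acts on the quadratures like a product of one--mode Gaussian
unitaries. By irreducibility it equals that product up to a phase. Likewise
$G\calv_1G^{-1}=\calv_2$ forces $G=(L_1\otimes L_2)S$. Both cases are excluded. A
real plane is not the union of two proper subspaces, so there is $r\in\calv_1$
with
\[
GrG^{-1}=\ell_1+\ell_2,\qquad0\ne\ell_i\in\calv_i .
\]
Since $\ell_1$ and $\ell_2$ act on different modes,
\[
G\,e^{-ir^2/2}\,G^{-1}=e^{-i\ell_1^2/2}\,e^{-i\ell_2^2/2}\,e^{-i\ell_1\ell_2}.
\]
One--mode Gaussian unitaries carry any nonzero element of $\calv_i$ to any other.
Hence $e^{-iq_1p_2}$ and $e^{-ip_1q_2}$ are circuits of size $2$. They are induced
by the maps $(x,y)\mapsto(x,y+x)$ and $(x,y)\mapsto(x+y,y)$ of $\real^2$.

Write $x=k+s$ with $k\in\integer$ and $0\le s<1$, so that
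$\calh=\ell^2(\integer)\otimes L^2[0,1)$. By Lemma \ref{lem:bij} there are
bijections $\sigma,\tau$ of $\integer$ with $\sigma(k)-\tau(k)=k$. The
measure--preserving maps $k+s\mapsto\sigma(k)+s$ and $k+s\mapsto\tau(k)+s$ induce
one--mode unitaries. Conjugating $e^{-iq_1p_2}$ by the first and its inverse by
the second, and multiplying, we obtain the map
\[
(k+s,\ y)\longmapsto\bigl(k+s,\ y+(\sigma(k)+s)-(\tau(k)+s)\bigr)=(k+s,\ y+k).
\]
This is $C_\Sigma$ on the two factors $\ell^2(\integer)$ and the identity on the
two factors $L^2[0,1)$. Its size is $4$, and the same holds for its inverse and
for the opposite direction. Any two factorizations of $\calh$ into
$\ell^2(\integer)$ and an infinite--dimensional space are related by a one--mode
unitary. So we may use any such factorizations.

Label a basis of mode 1 by $(j,k,k')\in\integer^3$ and a basis of mode 2 by
$(b,b')\in\integer^2$. Add $b$ to $k$, subtract $k$ from $b$, add $b'$ to $k'$,
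and subtract $k'$ from $b'$. These four gates have total size $16$ and give
\[
\ket{j,0,0}\otimes\ket{b,b'}\longrightarrow\ket{j,b,b'}\otimes\ket{0,0}.
\]
Thus (\ref{eq:absorb}) holds with $X={\rm span}\{\ket{j,0,0}:j\ge0\}$ and
$Y={\rm span}\{\ket{j,k,k'}:j\ge0\}$. Theorem \ref{th:main} finishes the proof.
\end{proof}

For $t\ne0$ the beam splitter sends $a_1$ to
$\cos|t|\,a_1-(t/|t|)\sin|t|\,a_2$, and it is conjugate to its inverse by
$V(\pi)$ on one mode. So it is exactly universal if and only if $|t|$ is not a
multiple of $\pi/2$. At any such angle, $128$ copies of one fixed beam splitter
give every two--mode unitary. By Theorem \ref{th:approx}, all gates close enough
to it in norm are exactly universal as well. This may be compared with the theorem
of Bouland and Aaronson \cite{BA}, that any nontrivial beam splitter densely
generates linear optics on three or more modes.

\subsection{Problem}

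The growth in $n$ of our bounds is optimal, but we make no such claim for the
constants.

\medskip\noindent
{\bf Problem (I)}\quad What is the least number of controlled shift gates that
gives every two--mode unitary ? Our upper bound is $32$.

\medskip\noindent
Theorems \ref{th:controlled} and \ref{th:gauss} classify the gates $C_U$ and the
Gaussian gates. For other gates we have only the criterion of Theorem
\ref{th:approx}.

\medskip\noindent
{\bf Problem (II)}\quad Is there a direct condition on an arbitrary two--mode
unitary that is equivalent to its exact universality ?

\begin{thebibliography}{99}

\bibitem{Fu} K. Fujii, Exchange gate on the qudit space and Fock space,
quant-ph/0207002.

\bibitem{GC} J. C. Garcia-Escartin and P. Chamorro-Posada, A SWAP gate for
qudits, arXiv:1304.4923.

\bibitem{BB} J.-L. Brylinski and R. Brylinski, Universal quantum gates,
quant-ph/0108062.

\bibitem{Ha} A. W. Harrow, Exact universality from any entangling gate without
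inverses, arXiv:0806.0631.

\bibitem{Wa} X. Wang, Continuous-variable and hybrid quantum gates,
quant-ph/0104069.

\bibitem{KA} T. Kalajdzievski and J. M. Arrazola, Exact gate decompositions for
photonic quantum computing, arXiv:1811.10651.

\bibitem{LB} S. Lloyd and S. L. Braunstein, Quantum computation over continuous
variables, Phys. Rev. Lett. 82 (1999), 1784.

\bibitem{ABC} F. Arzani, R. I. Booth and U. Chabaud, Can effective descriptions
of bosonic systems be considered complete?, arXiv:2501.13857.

\bibitem{Ru} D. Rudolph, A. Motamedi, D. Sambrani, H. R. Naeij, U. Chabaud,
S. Gharibian and S. Mehraban, A physical and universal model of bosonic
computations with Solovay--Kitaev theorem, arXiv:2609.40226.

\bibitem{AK} M. Ab\'ert and T. Keleti, Shuffle the plane, Proc. Amer. Math. Soc.
130 (2002), 549--553.

\bibitem{Ko} P. Komj\'ath, Five degrees of separation, Proc. Amer. Math. Soc. 130
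(2002), 2413--2417.

\bibitem{Sa} V. Salo, Alternation diameter of a product object, arXiv:1901.03613.

\bibitem{RR} \'E. Ricard and C. Rosendal, On the algebraic structure of the
unitary group, Collect. Math. 58 (2007), 181--192.

\bibitem{An} R. D. Anderson, The algebraic simplicity of certain groups of
homeomorphisms, Amer. J. Math. 80 (1958), 955--963.

\bibitem{SMB} V. V. Shende, I. L. Markov and S. S. Bullock, Minimal universal
two-qubit quantum circuits, quant-ph/0308033.

\bibitem{Gr} L. M. Graves, Some mapping theorems, Duke Math. J. 17 (1950),
111--114.

\bibitem{Hall} M. Hall, A combinatorial problem on abelian groups, Proc. Amer.
Math. Soc. 3 (1952), 584--587.

\bibitem{Fuchs} L. Fuchs, Ein kombinatorisches Problem bez\"uglich abelscher
Gruppen, Math. Nachr. 18 (1958), 292--297.

\bibitem{Ka} Y. Katznelson, {\it An Introduction to Harmonic Analysis}, 3rd ed.,
Cambridge University Press, 2004, Chapter I, Section 7.

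\bibitem{BA} A. Bouland and S. Aaronson, Generation of universal linear optics by
any beamsplitter, arXiv:1310.6718.

\end{thebibliography}

\end{document}
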